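# Sharp $L^2$ mean curvature bounds for the Dirac operator on Lagrangian submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ginoux bounded the $N$-th eigenvalue of the twisted Dirac operator on a closed Lagrangian submanifold of a manifold carrying $N$ independent Kählerian Killing spinors. For an imaginary Killing constant his bound uses the supremum of the mean curvature. We prove a bound that is strictly smaller than his whenever the mean curvature has non-constant length. It implies an $L^2$ estimate for the same $N$ eigenvalues, whose additive constant is optimal in every odd dimension. In complex hyperbolic space $\mathbb{C}H^n$, $n\ge3$, we obtain $L^2$ estimates with Ginoux's original constant. For large $n$ these control about $2^{n-3}$ eigenvalues, which exceeds $N$ by a factor of order $\sqrt n$.

## 1. Introduction

Let $(\widetilde M,J)$ be a connected Kähler spin manifold of complex dimension $n$. Let $M$ be a closed, connected, oriented, immersed Lagrangian submanifold, with mean curvature vector $H=\frac1n\operatorname{tr}II$. Let $D$ be the twisted Dirac operator of [G3], acting on $\Sigma\widetilde M|_M$; its definition is recalled in §2. Its eigenvalues $\lambda_1,\lambda_2,\dots$ are listed with multiplicity, by increasing absolute value. We write
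$$m=\frac{n+1}2,\qquad \operatorname{av}(f)=\frac1{\operatorname{Vol}M}\int_Mf,\qquad \|H\|_\beta=\operatorname{av}(|H|^\beta)^{1/\beta}.$$

For $\alpha\ne0$, let $\mathcal K_\alpha$ be the space of *Kählerian Killing spinors*, that is, pairs $(\psi,\phi)$ of spinor fields on $\widetilde M$ with
$$\widetilde\nabla_X\psi=-\tfrac\alpha2(X+iJX)\cdot\phi,\qquad \widetilde\nabla_X\phi=-\tfrac\alpha2(X-iJX)\cdot\psi .$$
If $\mathcal K_\alpha\neq0$, then $n$ is odd, $\alpha$ is real or purely imaginary, and the Kähler form acts by $-i$ on $\psi$ and by $i$ on $\phi$ ([K]; see [G3, §2]).

### Known results

Ginoux [G3, Theorem 1] proved that if $N=\dim\mathcal K_\alpha\ge1$, then
$$\lambda_N^2\le\frac{(n+1)^2}{4}\alpha^2+\frac{n^2}4\begin{cases}\|H\|_2^2&\text{if $\alpha$ is real},\\ \|H\|_\infty^2&\text{if $\alpha$ is imaginary}.\end{cases}\tag{1}$$
He also noted that the bound with $\|H\|_\infty$ holds for $\lambda_{2N}^2$. To my knowledge these are still the best bounds in this setting. Later work treats minimal Lagrangian submanifolds in non-negative curvature [HMU] and Kähler submanifolds [GH].

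The same gap between $L^2$ and $L^\infty$ occurs for ordinary Killing spinors [B, G1, G2]. Reilly's $L^2$ inequality for the Laplacian extends to real hyperbolic space [EI], but its Dirac analogue fails for surfaces there [G2]. For hypersurfaces of manifolds with a twistor spinor, Ginoux, Habib and Raulot [GHR] bound the *first* Dirac eigenvalue by the lowest eigenvalue of a weighted Schrödinger operator.

### New results

Put $q=\frac{n^2}4|H|^2+m^2\alpha^2$. For a nonzero $(\psi,\phi)\in\mathcal K_\alpha$, put $\varphi=\psi+\phi$ and
$$\mu(\varphi)=\inf_{0\ne f\in C^\infty(M,\mathbb R)}\frac{\int_M(|df|^2+qf^2)|\varphi|^2}{\int_Mf^2|\varphi|^2}.$$

**Theorem 1.** *Let $N=\dim\mathcal K_\alpha\ge1$. There is a nonzero $(\psi,\phi)\in\mathcal K_\alpha$ with $\lambda_N^2\le\mu(\varphi)$. Moreover:*

*(a) $\mu(\varphi)$ is at most the right side of (1), and is strictly smaller unless $|H|$ is constant.*

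*(b) If $\alpha$ is imaginary, then*
$$\lambda_N^2\le\mu(\varphi)<\frac{n^2}4\|H\|_2^2-\frac{(n-1)(n+3)}4|\alpha|^2.\tag{2}$$

*(c) If $\alpha$ is imaginary and $n\ge5$, then also*
$$\lambda_N^2\le\frac{(n-1)^2}{(n+1)(n-3)}\Big(\frac{n^2}4\|H\|_2^2-\frac{(n+1)^2}4|\alpha|^2\Big).$$

The additive constants in (1) and (2) differ by $|\alpha|^2$. The next theorem shows that this is exactly the cost of replacing $L^\infty$ by any finite exponent $\beta\geq2$.

**Theorem 2.** *For every odd $n$ there is a complete Kähler spin manifold $Y_n$ of complex dimension $n$ and holomorphic sectional curvature $-4$, with $\mathcal K_i\ne0$, that has the following property. For all $2\le\beta<\infty$ and $C>\frac{(n-1)(n+3)}4$, some immersed Lagrangian torus in $Y_n$ satisfies*
$$\lambda_1^2>\frac{n^2}4\|H\|_\beta^2-C .$$

In $\mathbb CH^n$ itself, with holomorphic sectional curvature $-4$, one can do better. Put
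$$B=\frac{n^2}4\|H\|_2^2-\frac{(n+1)^2}4,\qquad \nu_n=\frac18\sum_{\substack{n/4\le p\le 3n/4\\ |2p-n|\ge3}}\binom np=(1-o(1))\,2^{n-3}.$$
For odd $n$ the number of eigenvalues in (1) is $N=\dim\mathcal K_i=\binom{n+1}{m}$ [K]. This is of order $2^n/\sqrt n$.

**Theorem 3.** *Let $\widetilde M=\mathbb CH^n$.*

*(a) If $n\ge3$, then $\lambda_1^2\le B$. Neither constant in $B$ can be improved, and the inequality fails in general for $n=1,2$.*

*(b) If $n\ge5$ is odd, then $\frac1N\sum_{j=1}^N\lambda_j^2\le B$.*

*(c) If $n\ge8$, then $\lambda_j^2\le B$ for all $j\le\nu_n$. In particular $\lambda_N^2\le B$ for odd $n\ge207$, and $\lambda_{2N}^2\le B$ for odd $n\ge737$.*

I do not know whether $\lambda_N^2\le B$ holds in $\mathbb CH^n$ for odd $n$ with $3\le n\le205$.

Testing with a function times a special spinor, and in particular normalising the spinor to unit length, is an idea from [G1, GHR]. We combine it with the Borsuk–Ulam theorem, as in Lusternik–Schnirelmann theory, to reach the $N$-th eigenvalue. Theorem 3 uses a different family of $2^n$ test spinors.

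## 2. Preliminaries

Regard $T\widetilde M$ as a Hermitian vector bundle, with $i$ acting as $J$. A spin structure is a square root $K^{1/2}$ of the canonical bundle $K$, and [Hi]
$$\Sigma\widetilde M=\Lambda^\bullet_{\mathbb C}T\widetilde M\otimes K^{1/2},\qquad X\cdot{}=\varepsilon_X-\varepsilon_X^*,\qquad \varepsilon_X=X\wedge{} .$$
The Kähler form acts by $i(2p-n)$ in degree $p$. So for $(\psi,\phi)\in\mathcal K_\alpha$ the degrees of $\psi$ and $\phi$ are $m-1$ and $m$, and the equations read
$$\widetilde\nabla_X\psi=\alpha\,\varepsilon_X^*\phi,\qquad\widetilde\nabla_X\phi=-\alpha\,\varepsilon_X\psi.\tag{3}$$
An orthonormal frame $(e_j)$ of $TM$ is a unitary frame of $T\widetilde M|_M$. Hence
$$\sum_j\varepsilon_{e_j}\varepsilon_{e_j}^*\phi=m\phi,\qquad\sum_j\varepsilon^*_{e_j}\varepsilon_{e_j}\psi=m\psi.\tag{4}$$

Let $\nabla$ be the connection on $\Sigma\widetilde M|_M$ induced by $\nabla^M\oplus\nabla^\perp$. The twisted Dirac operator is $D=\sum_je_j\cdot\nabla_{e_j}$. It is elliptic and formally self-adjoint. (In [G3], $M$ is assumed spin, but this definition does not need it.) The spinorial Gauss formula $\widetilde\nabla_X=\nabla_X+\frac12\sum_je_j\cdot II(X,e_j)\cdot{}$ gives
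$$D=\sum_je_j\cdot\widetilde\nabla_{e_j}+h\cdot{},\qquad h:=\tfrac n2H.\tag{5}$$

We need the identification of spinors with forms from [G3, §1], without its compatibility hypothesis. Since $T\widetilde M|_M=TM\otimes\mathbb C$, the volume form of $M$ extends to a unit section $v$ of $K|_M$. Its local square roots $\pm v^{1/2}$ span a flat real line bundle $\ell\subset K^{1/2}|_M$.

**Lemma 4.** *We have $\Sigma\widetilde M|_M=\Lambda^\bullet T^*M\otimes\ell\otimes\mathbb C$, and $D=d+\delta$ on $\ell$-valued forms.*

*Proof.* Since $J$ is parallel, $\nabla^M\oplus\nabla^\perp$ is the complexification of $\nabla^M$. So $v$ and $v^{1/2}$ are parallel for it, and $\nabla$ is the Levi-Civita connection on $\ell$-valued forms. A tangent vector $X$ acts by $X\wedge{}-\iota_X$. Hence $D=d+\delta$. ∎

## 3. Proof of Theorem 1

Let $(\psi,\phi)\in\mathcal K_\alpha$ be nonzero. Along any curve, (3) is a linear ODE, and $\psi\perp\phi$. Therefore $\varphi=\psi+\phi$ vanishes nowhere. By (3),
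$$X|\varphi|^2=4\operatorname{Im}\alpha\;\operatorname{Im}\langle\varepsilon_X\psi,\phi\rangle .$$
Thus $|\varphi|$ is constant if $\alpha$ is real. Since $2|\psi||\phi|\le|\varphi|^2$, in all cases
$$|\widetilde\nabla U|\le|\alpha|,\qquad U:=\log|\varphi|.\tag{6}$$

**Step 1: an integral identity.** By (3), (4) and (5), $D\varphi=m\alpha\varphi+h\cdot\varphi$. The normal vector $h$ anticommutes with tangent vectors, so
$$D^2\varphi=(m\alpha-h\cdot{})D\varphi+\sum_je_j\cdot\nabla^\perp_{e_j}h\cdot\varphi=q\varphi+\sum_je_j\cdot\nabla^\perp_{e_j}h\cdot\varphi .$$
The Clifford product of two orthogonal vectors is skew-Hermitian. Hence $\operatorname{Re}\langle D^2\varphi,\varphi\rangle=q|\varphi|^2$, as in [G3]. For a real function $f$,
$$|D(f\varphi)|^2=|df|^2|\varphi|^2+\operatorname{Re}\langle D(f^2\varphi),D\varphi\rangle.$$
Integrating gives
$$\int_M|D(f\varphi)|^2=\int_M(|df|^2+qf^2)|\varphi|^2.\tag{7}$$

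**Step 2: the choice of $\varphi$.** The number $\mu(\varphi)$ is the lowest eigenvalue of a scalar weighted Schrödinger operator on a connected manifold. It is therefore attained by a unique positive smooth function $f_\varphi$ with $\int f_\varphi^2|\varphi|^2=1$. Clearly $f_{-\varphi}=f_\varphi$.

The map $\varphi\mapsto f_\varphi\in L^2(M)$ is continuous on $\mathcal K_\alpha\setminus\{0\}$. Indeed, if $\varphi_j\to\varphi$, the weights converge uniformly to a positive function. So $\mu(\varphi_j)\to\mu(\varphi)$, and $(f_{\varphi_j})$ is bounded in the Sobolev space $W^{1,2}$. By Rellich's theorem and weak lower semicontinuity, every subsequence has a further subsequence converging in $L^2$ to a non-negative normalised minimiser for $\varphi$. That minimiser is $f_\varphi$.

Let $\sigma_1,\dots,\sigma_{N-1}$ be orthonormal eigenspinors for $\lambda_1,\dots,\lambda_{N-1}$. On the unit sphere $S^{2N-1}$ of $\mathcal K_\alpha$, the map
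$$\varphi\longmapsto\Big(\int_M\langle f_\varphi\varphi,\sigma_j\rangle\Big)_{j<N}\in\mathbb C^{N-1}$$
is continuous and odd. By the Borsuk–Ulam theorem it has a zero $\varphi$. For this $\varphi$, the variational principle and (7) give $\lambda_N^2\le\mu(\varphi)$.

**Step 3: parts (a) and (b).** Taking $f=1$ gives $\mu(\varphi)\le\int q|\varphi|^2/\int|\varphi|^2$. This is at most $\max q$, with strict inequality unless $q$ is constant. For real $\alpha$ it equals $\operatorname{av}(q)$. In that case $\mu(\varphi)=\operatorname{av}(q)$ forces $f=1$ to be an eigenfunction of $\delta d+q$, so $q$ is constant. This proves (a).

Now let $\alpha$ be imaginary. Write $\nabla U$ and $\nabla^\perp U$ for the tangential and normal parts of $\widetilde\nabla U$. Taking $f=1/|\varphi|$ gives
$$\mu(\varphi)\le\operatorname{av}(q)+A_\varphi,\qquad A_\varphi:=\operatorname{av}(|\nabla U|^2).\tag{8}$$
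By (6), and because $U|_M$ has a critical point, $A_\varphi<|\alpha|^2$. Since $m^2-1=\frac14(n-1)(n+3)$, this proves (b).

**Step 4: part (c).** Differentiating (3) and using $\alpha^2=-|\alpha|^2$, we get
$$\operatorname{Hess}|\varphi|^2(X,X)=4|\alpha|^2\big(|\varepsilon_X\psi|^2+|\varepsilon_X^*\phi|^2\big)$$
on $\widetilde M$. By (4), the trace of this form over $TM$ is $4m|\alpha|^2|\varphi|^2$. Therefore
$$\operatorname{div}_M\nabla U=2m|\alpha|^2-2|\nabla U|^2+2\langle h,\nabla^\perp U\rangle ,$$
and so $\operatorname{av}\langle h,\nabla^\perp U\rangle=A_\varphi-m|\alpha|^2$. Together with (6) this gives
$$0\le\operatorname{av}|h+m\nabla^\perp U|^2\le\operatorname{av}|h|^2+2m(A_\varphi-m|\alpha|^2)+m^2(|\alpha|^2-A_\varphi)=\operatorname{av}(q)-m(m-2)A_\varphi .$$
For $m>2$, (8) now yields $\mu(\varphi)\le\frac{(m-1)^2}{m(m-2)}\operatorname{av}(q)$, which is (c). ∎

**Remark.** The test spinors lie in degrees $m-1$ and $m$, and $D^2$ preserves degrees. So Theorem 1 also bounds the $N$-th eigenvalue of the Hodge Laplacian on $\ell$-valued forms of these two degrees. This improves the corresponding corollary in [G3].

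## 4. Horospherical frames on $\mathbb CH^n$

Put $\kappa=\frac{n-1}2=m-1$. In horospherical coordinates $(u,t,w)\in\mathbb R\times\mathbb R\times\mathbb C^{n-1}$, a global unitary coframe of $(1,0)$-forms on $\mathbb CH^n$ is
$$\theta^0=a+ib,\qquad\theta^j=e^udw_j\quad(1\le j\le n-1),$$
where
$$a=du,\qquad b=e^{2u}\Big(dt+\operatorname{Im}\sum_j\bar w_j\,dw_j\Big).$$
The metric is $\sum_{j\ge0}|\theta^j|^2$ and the Kähler form is $\frac12db$. We have
$$d\theta^0=i\,db=\sum_{j\ge0}\bar\theta^j\wedge\theta^j,\qquad d\theta^j=a\wedge\theta^j\quad(j\ge1).\tag{9}$$
By Cartan's structure equations, the dual frame satisfies
$$\widetilde\nabla_XE_0=2ib(X)E_0+\sum_{j\ge1}\theta^j(X)E_j,\qquad\widetilde\nabla_XE_j=ib(X)E_j-\overline{\theta^j(X)}E_0\quad(j\geq1).\tag{10}$$
So $\Theta=\theta^0\wedge\dots\wedge\theta^{n-1}$ satisfies $\widetilde\nabla\Theta=-2im\,b\otimes\Theta$. We trivialise $K^{1/2}$ by a square root $\Theta^{1/2}$.

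For odd $n$ put
$$\psi=e^u\,E_1\wedge\dots\wedge E_\kappa\otimes\Theta^{1/2},\qquad\phi=-iE_0\wedge\psi.\tag{11}$$
By (10),
$$\widetilde\nabla_X\psi=\overline{\theta^0(X)}\,\psi-E_0\wedge\varepsilon_X^*\psi=\varepsilon_X^*(E_0\wedge\psi),\qquad\widetilde\nabla_X(E_0\wedge\psi)=X\wedge\psi .$$
Thus $(\psi,\phi)\in\mathcal K_i$. Spinors of this kind are studied in [GS].

Now let $M$ be Lagrangian in $\mathbb CH^n$, and restrict all these forms to $M$. The $\theta^j$ form a unitary frame of $T^*M\otimes\mathbb C$. In particular $|a|^2+|b|^2=1$ on $M$. Also $d\theta^0=0$ on $M$.

Write $\Theta=e^{i\gamma}v$ along $M$. The angle $\gamma$ is defined modulo $2\pi$, and $g:=\frac12d\gamma$ is a global real 1-form. Differentiate $e^{i\gamma}=\Theta(e_1,\dots,e_n)$ and use the total symmetry of $\langle II(X,Y),JZ\rangle$. This gives $d\gamma(X)=-2m\,b(X)+n\langle H,JX\rangle$. Hence
$$\tfrac n2|H|=|g+mb|.\tag{12}$$

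## 5. The inequalities of Theorem 3

### Test forms

We have $\Theta^{1/2}=e^{i\gamma/2}v^{1/2}$. Its complex conjugate in $\ell\otimes\mathbb C$ is a global unit section, which we write as $e^{-i\gamma/2}$. For $I\subset\{0,\dots,n-1\}$ put
$$\varphi_I=e^{-i\gamma/2}\bigwedge_{j\in I}\theta^j .$$
These $2^n$ forms are pointwise orthonormal. We identify their span over the constants with $\Lambda^\bullet\mathbb C^n$. For an $n\times n$ matrix $T$, let $\widehat T$ be the derivation of $\Lambda^\bullet\mathbb C^n$ that it induces.

For $0\le k\le n-1$, consider the $\varphi_I$ with $|I\setminus\{0\}|=k$. Let $V_k^0$ be the span of those with $0\notin I$, and $V^1_k$ the span of those with $0\in I$. We call these spaces *blocks*. Each has dimension $\binom{n-1}k$. Put
$$A=\operatorname{av}|a|^2,\qquad c_k=\kappa-k,\qquad Q(\varphi)=\operatorname{av}|D\varphi|^2-B\operatorname{av}|\varphi|^2 .$$

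**Proposition 5.** *There is a traceless Hermitian $n\times n$ matrix $\tau$ such that, for every $k$ and every $\varphi$ in $V_k^0$ or in $V_k^1$,*
$$Q(\varphi)=(1-c_k^2)A|\varphi|^2+2c_k\langle\widehat\tau\varphi,\varphi\rangle.\tag{13}$$

*Proof.* Put $\zeta_k=ka-ig$ and $l=n-1-k$. If $|I\setminus\{0\}|=k$, then $d\varphi_I=\zeta_k\wedge\varphi_I$ by (9). For $|I'|=|I|$, the product $\varphi_{I'}\wedge\varphi_{I^c}$ is $\pm v$ if $I'=I$, and zero otherwise. So $*\varphi_I=\pm\overline{\varphi_{I^c}}$, and $d{*\varphi_I}=\bar\zeta_l\wedge*\varphi_I$. On both blocks we therefore have
$$d\varphi=\varepsilon_{\zeta_k}\varphi,\qquad\delta\varphi=-\varepsilon^*_{\zeta_l}\varphi.\tag{14}$$

For $I=\{0\}$, the second formula says $\delta\theta^0=-2(\kappa a+ig,\,a+ib)$, where the pairing is complex bilinear. Its real part is $\delta a=-2\kappa|a|^2+2\langle g,b\rangle$. So $\operatorname{av}\langle g,b\rangle=\kappa A$. By (12) and $|b|^2=1-|a|^2$,
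$$B=\operatorname{av}|g|^2+2m\kappa A-m^2A=\operatorname{av}|g|^2+(\kappa^2-1)A.\tag{15}$$

Write $\xi\zeta^*$ for the endomorphism $\langle\,\cdot\,,\zeta\rangle\xi$. Then
$$\varepsilon_\xi\varepsilon_\zeta^*=\widehat{\xi\zeta^*},\qquad\varepsilon^*_\zeta\varepsilon_\xi=\langle\xi,\zeta\rangle-\widehat{\xi\zeta^*}.\tag{16}$$
Since $l-k=2c_k$ and $l+k=2\kappa$,
$$\zeta_l\zeta_l^*-\zeta_k\zeta_k^*=2c_kT,\qquad T:=2\kappa\,aa^*+i(ag^*-ga^*).$$
The endomorphism $T$ is Hermitian and independent of $k$. As $a$ and $g$ are real, $\operatorname{tr}T=(n-1)|a|^2$ and $|\zeta_k|^2=k^2|a|^2+|g|^2$. By (14) and (16),
$$|D\varphi|^2=|d\varphi|^2+|\delta\varphi|^2=(k^2|a|^2+|g|^2)|\varphi|^2+2c_k\langle\widehat T\varphi,\varphi\rangle .$$

Express $T$ as a matrix in the frame $(\theta^j)$ and put
$$\tau=\operatorname{av}(T)-A\operatorname{diag}(0,1,\dots,1).$$
This matrix is traceless. The derivation induced by $\operatorname{diag}(0,1,\dots,1)$ acts by $k$ on both blocks. Average the formula for $|D\varphi|^2$ and use (15). The coefficient of $A|\varphi|^2$ in $Q(\varphi)$ is then $k^2+2c_kk-\kappa^2+1=1-c_k^2$. ∎

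### The inequality in (a)

We have $\widehat\tau\varphi_\emptyset=0$. So $Q(\varphi_\emptyset)=(1-\kappa^2)A\le0$ for $n\ge3$, which gives $\lambda_1^2\le B$. The optimality statements are proved in §6.

### Proof of (b)

By Ky Fan's minimum principle, it suffices to find at least $N$ distinct forms $\varphi_I$ with $\sum Q(\varphi_I)\le0$.

As $\tau$ is traceless, the mean of $\langle\widehat\tau\varphi_I,\varphi_I\rangle$ over the basis of $V_k^0$ is $-\frac k{n-1}\tau_{00}$. Over the basis of $V_k^1$ it is $(1-\frac k{n-1})\tau_{00}$. The product of these two numbers is non-positive. So for each $k$, on at least one of the two blocks, the trace of $Q$ is at most $\binom{2\kappa}k(1-c_k^2)A$. For $k=\kappa$ this holds on both blocks.

Let $n\ge7$, so that $\kappa\ge3$. Take one such block for each $k\neq\kappa$, and both blocks for $k=\kappa$. The total dimension is
$$4^\kappa+\binom{2\kappa}\kappa\ \ge\ \binom{2\kappa}{\kappa-1}+2\binom{2\kappa}\kappa+\binom{2\kappa}{\kappa+1}=N .$$
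We have $\sum_k\binom{2\kappa}kc_k^2=4^\kappa\kappa/2$ and $\binom{2\kappa}\kappa\le4^\kappa/2$. So the total trace is at most
$$\Big(4^\kappa\big(1-\tfrac\kappa2\big)+\binom{2\kappa}\kappa\Big)A\le0.$$

Let $n=5$, so that $N=20$. The blocks $V_0^0,V_4^1,V_0^1,V_1^0,V_3^1$ have total dimension $11$. The traces of $Q$ on them are
$$-3A,\qquad-3A,\qquad-3A+4\tau_{00},\qquad-2\tau_{00},\qquad-2\tau_{00},$$
with sum $-9A$. Add nine of the twelve forms $\varphi_I$ with $k=2$, each of which has $Q(\varphi_I)=A$. This gives $20$ forms with total $0$. ∎

### Proof of (c)

We use the standard fourth moment method (see [AGK]).

**Lemma 6.** *Let $n\ge8$ and $n/4\le p\le3n/4$. If $x_1,\dots,x_n$ are real numbers with sum zero, then at least $\frac18\binom np$ of the $p$-element sets $I$ satisfy $\sum_{j\in I}x_j\le0$.*

*Proof.* We may assume $\sum x_j^2=1$. Let $S$ be the sum over a uniformly random $p$-element set. Expanding and using $\sum x_j=0$ gives
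$$\mathbb ES=0,\qquad\mathbb ES^2=\pi_1,\qquad\mathbb ES^4=3\pi_2+(\pi_1-6\pi_2)\sum_jx_j^4,$$
where
$$\pi_1=\frac{p(n-p)}{n(n-1)},\qquad\pi_2=\pi_1\frac{(p-1)(n-p-1)}{(n-2)(n-3)}.$$
The hypotheses give $6p(n-p)\ge\frac98n^2\ge n(n+1)$, which implies $\pi_1\le6\pi_2$. Using also $p(n-p)\le n^2/4$, we get
$$\frac{\mathbb ES^4}{(\mathbb ES^2)^2}\le\frac{3\pi_2}{\pi_1^2}\le\frac{3(n-1)(n-2)}{n(n-3)}\le\frac{63}{20}.$$
Since $\mathbb ES=0$, Hölder's inequality gives
$$\mathbb E|S|\le2\,\mathbb P(S\le0)^{3/4}(\mathbb ES^4)^{1/4},\qquad \mathbb ES^2\le(\mathbb E|S|)^{2/3}(\mathbb ES^4)^{1/3}.$$
Hence $\mathbb P(S\le0)\ge2^{-4/3}\cdot\frac{20}{63}>\frac18$. ∎

Fix $p$ with $n/4\le p\le3n/4$ and $|2p-n|\ge3$. The test forms of degree $p$ make up $\Lambda^p\mathbb C^n=V_p^0\oplus V_{p-1}^1$. The numbers $c_p$ and $c_{p-1}$ have the same sign and have absolute value at least $1$. So the first term of (13) is non-positive on both blocks.

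We must also account for the cross terms between the two blocks. For $\varphi\in V_{p-1}^1$ and $\varphi'\in V_p^0$, formula (14) gives
$$\langle D\varphi,D\varphi'\rangle=\big\langle\big(\varepsilon^*_{\zeta_p}\varepsilon_{\zeta_{p-1}}+\varepsilon_{\zeta_{n-1-p}}\varepsilon^*_{\zeta_{n-p}}\big)\varphi,\varphi'\big\rangle .$$
By (16) and $\varphi\perp\varphi'$, the average of this expression is $\langle\widehat G\varphi,\varphi'\rangle$ for a constant matrix $G$. Only the entries $G_{j0}$ with $j\ge1$ contribute.

Define a traceless Hermitian matrix $\tau'$ as follows. Its diagonal blocks for the splitting $\mathbb C\oplus\mathbb C^{n-1}$ are those of $\operatorname{sign}(c_p)\tau$. Its remaining entries are
$$\tau'_{j0}=\overline{\tau'_{0j}}=\frac{G_{j0}}{2\sqrt{c_pc_{p-1}}}\qquad(j\ge1).$$
Let $Z$ act by $\sqrt{2|c_p|}$ on $V_p^0$ and by $\sqrt{2|c_{p-1}|}$ on $V_{p-1}^1$. Then
$$Q(\varphi)\le\langle\widehat{\tau'}Z\varphi,Z\varphi\rangle\qquad\text{for all }\varphi\in\Lambda^p\mathbb C^n .$$

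The eigenvalues of $\widehat{\tau'}$ on $\Lambda^p\mathbb C^n$ are the sums of $p$ of the $n$ eigenvalues of $\tau'$. Since $Z$ is invertible, Lemma 6 shows that $Q\le0$ on a space of $p$-forms of dimension at least $\frac18\binom np$. Different degrees are $Q$-orthogonal, because $D^2$ preserves degree. So $Q\le0$ on a space of dimension at least $\nu_n$. The min-max principle gives $\lambda_j^2\le B$ for $j\le\nu_n$.

For odd $n$, the condition $|2p-n|\ge3$ removes the degrees $m-1$ and $m$, whose binomial coefficients sum to $N$. Hoeffding's inequality and the usual bound for central binomial coefficients give
$$8\nu_n\ge2^n(1-2e^{-n/8})-N,\qquad N\le\frac{2^{n+1}}{\sqrt{\pi m}} .$$
So $\nu_n\ge jN$ as soon as $(1-2e^{-n/8})\sqrt{\pi m}\ge16j+2$. This holds for $j=1$ when $n\ge207$, and for $j=2$ when $n\ge737$. ∎

## 6. Optimality

### Long curves

Consider a closed unit speed curve $s\mapsto(u(s),y(s))$ of length $L$ in $\mathbb CH^1=(\mathbb R^2,du^2+e^{4u}dy^2)$. Write $u'+ie^{2u}y'=e^{i\chi}$. The geodesic curvature of the curve is $k_g=\chi'+2\sin\chi$.

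We will use the following *long curves*. Run along a long geodesic segment. Turn around along a fixed smooth loop that rejoins the same geodesic in the opposite direction. Run back, and turn around along a congruent loop. As $L\to\infty$, the curvature $k_g$ stays bounded and vanishes outside a set of fixed length.

For $n=1$ these curves have $\|H\|_\beta\to0$, while $\lambda_1^2\ge0$. In view of (11), this proves Theorem 2 for $n=1$, with $Y_1=\mathbb CH^1$. It also shows that $\lambda_1^2\le B$ fails for $n=1$.

### Flat tubes

Let $P=n-1\ge1$, $r>0$ and $R^2=1+Pr^2$. Given a closed curve as above and a small $\eta\ge0$, define $F_\eta:(\mathbb R/L\mathbb Z)\times\mathbb R^P\to\mathbb CH^n$ by
$$F_\eta(s,\vartheta)=\big(u(s),\;R^2y(s)+\eta\vartheta_1,\;\rho_1e^{i\vartheta_1},\dots,\rho_Pe^{i\vartheta_P}\big),$$
where $\rho_1=(r^2e^{-2u(s)}-\eta)^{1/2}$ and $\rho_j=re^{-u(s)}$ for $j\ge2$. The form
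$$F_\eta^*b=R^2\sin\chi\,ds+r^2\sum_jd\vartheta_j$$
is closed. So $F_\eta$ pulls the Kähler form back to zero.

Put $\xi_j=d\vartheta_j+\sin\chi\,ds$ and $\xi=\sum_j\xi_j$. For $\eta=0$,
$$F_0^*\theta^0=e^{i\chi}ds+ir^2\xi,\qquad F_0^*\theta^j=re^{i\vartheta_j}(-e^{i\chi}ds+i\xi_j).$$
Hence the induced metric and the angle $\gamma$ are
$$R^2ds^2+r^2\sum_j\xi_j^2+r^4\xi^2,\qquad\gamma=\chi+\sum_j\vartheta_j+\text{const}.\tag{17}$$
So $F_\eta$ is a Lagrangian immersion for all small $\eta\ge0$.

The coframe $(ds,\xi_j)$ consists of closed forms, and the metric (17) has constant coefficients in it. Therefore this coframe is parallel and the metric is flat. For $z\in\mathbb R^P$,
$$\Big|\sum_jz_j\xi_j\Big|^2=\frac{|z|^2}{r^2}-\frac{(\sum_jz_j)^2}{R^2}=:\mathcal E(z),\qquad \mathcal E(z)\ge\frac{|z|^2}{r^2R^2}.\tag{18}$$

We have $d\gamma+(n+1)b=k_g\,ds+(R^2+2r^2)\xi$ and $|\xi|^2=P/(r^2R^2)$. So (12) gives, for $\eta=0$,
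$$\frac{n^2}4|H|^2-m^2=\frac P{4r^2}+\frac{k_g^2-4}{4R^2}.\tag{19}$$
For fixed $r$ and $\beta<\infty$, the long curves therefore give
$$\frac{n^2}4\|H\|_\beta^2-m^2\longrightarrow\frac P{4r^2}-\frac1{R^2}\qquad(L\to\infty).\tag{20}$$
Here the norm is taken on the quotient by any lattice in the variables $\vartheta$.

On such a quotient torus, the Hodge Laplacian with values in a flat line bundle acts componentwise in the parallel coframe. Expand the components in Fourier series in $\vartheta$, and discard the $ds$-component of their differentials. This gives
$$\lambda_1^2\ge\min\mathcal E(z),\tag{21}$$
where the minimum runs over the frequencies $z$ allowed by the line bundle.

### End of the proof of Theorem 3(a)

Dividing by $2\pi\mathbb Z^P$, the map $F_0$ gives a torus in $\mathbb CH^n$. By (17), $e^{i\gamma/2}$ changes sign under $\vartheta_j\mapsto\vartheta_j+2\pi$. So the allowed frequencies are $z\in(\frac12+\mathbb Z)^P$. By (18) and (21),
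$$\lambda_1^2\ge \frac{P}{4r^2R^2}.$$

Fix the curve. As $r\to\infty$, (19) gives $B\to0$. Since $\lambda_1^2\ge0$, the constant $(n+1)^2/4$ cannot be increased. As $r\to0$, we have $B\to\infty$ and $\liminf\lambda_1^2/B\ge1$. So the coefficient $n^2/4$ cannot be decreased.

For $n=2$ the lower bound reads $\lambda_1^2\ge\frac1{4r^2}-\frac1{4R^2}$. By (20), this exceeds $B$ for long curves. ∎

### Proof of Theorem 2 for odd $n\ge3$

We pass to a quotient of $\mathbb CH^n$ that keeps the spinor (11) and removes the lowest frequencies of the tube.

**The ambient manifold.** Now $P=2\kappa$ is even. For $\eta>0$ let
$$\Gamma_\eta(u,t,w)=\big(u,\;t+2\pi\eta/P,\;e^{2\pi i/P}w\big).$$
This holomorphic isometry generates a free and properly discontinuous action of $\mathbb Z$, and it preserves $\Theta$. Lift it to $K^{1/2}$ by $\Theta^{1/2}\mapsto-\Theta^{1/2}$. Then $Y_n=\mathbb CH^n/\langle\Gamma_\eta\rangle$ is a complete Kähler spin manifold.

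Up to isomorphism, $Y_n$ does not depend on $\eta$. Indeed, the dilation $(u,t,w)\mapsto(u-\log c,c^2t,cw)$ preserves every $\theta^j$ and conjugates $\Gamma_\eta$ to $\Gamma_{c^2\eta}$.

The map $\Gamma_\eta$ preserves $u$ and $E_0$, and multiplies $E_1\wedge\dots\wedge E_\kappa$ by $e^{2\pi i\kappa/P}=-1$. So the pair (11) is invariant, and $\mathcal K_i(Y_n)\ne0$.

**The torus.** Let $\omega_0=\frac{2\pi}P(1,\dots,1)$ and $\Lambda=2\pi\mathbb Z^P+\mathbb Z\omega_0$. For $\omega=(\omega_1,\dots,\omega_P)\in\Lambda$, the number $j(\omega)=P\omega_1/2\pi$ is an integer, and
$$F_\eta(s,\vartheta+\omega)=\Gamma_\eta^{\,j(\omega)}F_\eta(s,\vartheta).$$
So for small $\eta>0$ we obtain a Lagrangian immersion of the fixed torus $M=(\mathbb R/L\mathbb Z)\times(\mathbb R^P/\Lambda)$ into $Y_n$.

The induced metric, $|H|$ and $e^{i\gamma}$ are defined on $M$ also for $\eta=0$, and they depend smoothly on $\eta\ge0$. The periods of $d\gamma$ lie in $2\pi\mathbb Z$. Hence they do not depend on $\eta$, and can be read from (17).

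**The line bundle.** A section $fv^{1/2}=fe^{-i\gamma/2}\Theta^{1/2}$ descends to $M$ exactly when translation by each $\omega\in\Lambda$ multiplies $fe^{-i\gamma/2}$ by $(-1)^{j(\omega)}$. This means that $f$ changes sign under each $\vartheta_j\mapsto\vartheta_j+2\pi$ and is invariant under translation by $\omega_0$. Thus the flat bundle $\ell$ is independent of $\eta$, and its allowed frequencies are
$$z\in(\tfrac12+\mathbb Z)^P\qquad\text{with}\qquad\sum_jz_j\in P\mathbb Z .$$

**The estimate.** Assume $R\le2$. If $\sum z_j=0$, then $\mathcal E(z)=|z|^2/r^2\ge P/(4r^2)$. Otherwise $|z|^2\ge(\sum z_j)^2/P\ge P$, and (18) again gives $\mathcal E(z)\ge P/(4r^2)$. By (21), the lowest eigenvalue of the $\ell$-valued Hodge Laplacian for the metric with $\eta=0$ is at least $P/(4r^2)$.

Let $C>m^2-1=\frac14(n-1)(n+3)$. Choose $r$ so small that $R\le2$ and $C>m^2-R^{-2}$. By (20), a sufficiently long curve gives
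$$\frac P{4r^2}>\frac{n^2}4\|H\|_\beta^2-C\qquad\text{at }\eta=0 .$$
The lowest eigenvalue of the Hodge Laplacian with values in a fixed flat bundle depends continuously on the metric. Also $\|H\|_\beta$ is continuous in $\eta$. By Lemma 4, for all small $\eta>0$ the torus in $Y_n$ therefore satisfies $\lambda_1^2>\frac{n^2}4\|H\|_\beta^2-C$. ∎
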